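# De Gustibus Numerandum: how many opinions reveal discrete tastes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the number of opinions needed to complete a sparse database in which opinions are scalar products of hidden discrete vectors of large dimension $L$. For binary tastes, $M$ individuals and $N$ products, there is a sharp transition at $2L(M+N)/\log_2L$ opinions. This is a factor $\frac12\log_2L$ below the parameter count of low-rank matrix completion. Above the transition one can extract $L$ and the hidden vectors themselves, while below it no method asymptotically beats the trivial guess. The transition for prediction extends to biased components and to rounded ratings.

## 1 Introduction

A shop that wants to guess what its customers will like sees neither their tastes nor the relevant qualities of its goods. It sees a table of opinions, and most of the table is empty. Bagnoli, Berrones and Franci [1] modelled an opinion as the scalar product of two hidden vectors with $L$ random components, for instance signs. They argued that correlations in the table anticipate the missing opinions and carry information on the hidden dimension. For a square table, their error estimate requires about $4L^2$ opinions per product.

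The problem is now known as low-rank matrix completion [2, 3]. For an $N\times N$ matrix of rank $L$ and coherence $\mu$, nuclear norm minimization has recently been shown to need only $O(\mu LN\log N)$ entries [4]. Guarantees of this kind stay above the number $L(M+N-L)$ of parameters of a matrix of rank $L$, which is a true barrier for continuous components.

Discrete components suggest a different count. A hidden sign is worth one bit, whereas an opinion is worth about $\frac12\log_2L$ bits. If one of the two factors is known, this is the coin-weighing count of Erdős and Rényi [5], which also governs the pooled data problem [6, 7]. If both are unknown, the opinions are strongly dependent, and it is not clear that the count can be attained.

The closest work that we know is that of Vishwanath [8]. He applied entropy counting to factors over a finite alphabet at fixed rank, and obtained a lower bound of order $N$ and an upper bound of order $N\log N$. Uniqueness of binary factorizations has been studied for fully observed matrices [9, 10]. Factorization with general priors has been analysed by the methods of statistical physics [11, 12].

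Our main result is that the bit count is attained, with the exact constant, whenever $L$ is large but small compared with $M$ and $N$. For a square binary table, $(4+\varepsilon)L/\log_2L$ opinions per product suffice for exact reconstruction, and $(4-\varepsilon)L/\log_2L$ are useless. The result concerns the information in the database: our estimators use exhaustive search.

Section 2 describes the model. Section 3 proves that prediction is possible above the threshold, and Section 4 that it is impossible below. In Section 5 we recover the dimension and the hidden vectors in the binary case. Section 6 discusses the results.

## 2 The Model

Product $n\in[N]$ has a vector $a_n\in\mathbb R^L$, and individual $m\in[M]$ has a vector $b_m\in\mathbb R^L$. All components are independent. They have law $\alpha$ for products and $\beta$ for individuals. These two laws are fixed, have finite support and are not constant, and they may be biased. Their entropies are $h_a,h_b$ and their variances $\sigma_a^2,\sigma_b^2$. Logarithms are in base 2.

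The vectors are the columns of matrices $A$ and $B$, and we write $X=(A,B)$. The *opinion* and the recorded *rating* are
$$s_{mn}=b_m\cdot a_n,\qquad y_{mn}=\lfloor s_{mn}/\Delta\rfloor,\qquad \Delta\ge1 .$$
Each pair $(m,n)$ belongs to a set $\Omega$ independently with probability $p$. The *database* is $(\Omega,y_\Omega)$, and its expected size is $K=pMN$. The *binary model* of [1] has uniform signs as components and $\Delta=1$, so that $y=s$.

We work in the limit
$$L\to\infty,\qquad L=o(\min(M,N)),\qquad c:=\log(\sqrt L/\Delta)\to\infty. \tag{1}$$
By symmetry we take $M\le N$. Constants may depend on $\alpha,\beta$ and on a fixed $\varepsilon\in(0,1)$. "With high probability" (w.h.p.) means with probability $1-o(1)$.

Maslov and Zhang [13] argued that a network of scalar products becomes rigid at about $2L$ links per node. Peled [14] has located the rigidity transition of random graphs rigorously in each fixed dimension, and its average degree is asymptotic to $2L$. For our table the corresponding count is about $L(M+N)$ opinions.

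We shall show that the relevant number is instead
$$K_*=\frac{H_0}{c},\qquad H_0=L(Nh_a+Mh_b). \tag{2}$$
Here $H_0$ is the entropy of $X$. We put $p_*=K_*/MN$, which tends to zero. In the binary model $K_*=2L(M+N)/\log L$.

## 3 Extracting information from sparse data

**Theorem 1.** *If $K\ge(1+\varepsilon)K_*$, there is an estimator that w.h.p. predicts all but $o(MN)$ of the ratings exactly. There is also an estimator of the opinions with mean square error $o(L)$ per entry.*

The idea is that each new product brings $c$ bits per rating, unless many of its raters are already nearly known. The total information cannot exceed $H_0$, so at some point many individuals must become nearly known. They then determine the products, and the products determine the other individuals.

### 3.1 Preliminary estimates

For discrete random variables let $\imath(U\mid V)=-\log P(U\mid V)$, evaluated at the realized values. This quantity obeys the chain rule. By Jensen's inequality, $E(\log\xi)_+\le\log(1+E\xi)$ for $\xi\ge0$. Taking $\xi=P(U\mid V)/P(U\mid V,W)$, whose mean given $V$ is at most 1, we get
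$$E\big[(\imath(U\mid V,W)-\imath(U\mid V))_+\,\big|\,V\big]\le1. \tag{3}$$

Put $k=L/c$ and $w=L/c^2$. We call the possible hidden vectors *words*. Two words are *near* if they differ in at most $w$ components.

We use the Kolmogorov–Rogozin inequality [15]. Suppose that each of $t$ independent variables falls in any interval of length $g\in(0,1)$ with probability at most $1-g$. Then their sum falls in any interval of length $x\ge1$ with probability at most $C_gx/\sqrt t$. It follows that two fixed words that are not near give the same rating against a random word of the other type with probability at most
$$C\Delta/\sqrt w=:2^{-c'},\qquad c'=c-\log c-O(1)=(1-o(1))c. \tag{4}$$

A word has at most $2^{O(L\log c/c^2)}$ near words. Since also $c'\le\log L=o(k)$, we can fix an integer $\tau=o(k)$ such that every word has at most $2^{\tau-c'}$ near words.

We say that a random word $b$ is *exposed* by a variable $V$ if the conditional law of $b$ given $V$ puts mass at least $2^{-c'}$ on the words near the realized $b$.

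**Lemma 1.** *For each value of $V$, at most $2^\tau$ values of $b$ are exposed. Let $a\sim\alpha^L$ be independent of $(b,V)$, and let $y$ be the rating of $b$ and $a$. Whenever $b$ is not exposed,*
$$E\big[(c'-\imath(y\mid V,a))_+\,\big|\,b,V\big]\le2 .$$

*Proof.* Sum over all words the conditional mass of their near words. The result is at most $2^{\tau-c'}$, which proves the first claim.

The number $P(y\mid V,a)$ is the conditional mass of the words that give the same rating as $b$. Near words contribute less than $2^{-c'}$. By (4), the others contribute at most $2^{-c'}$ on average over $a$. Now apply Jensen's inequality to $\xi=2^{c'}P(y\mid V,a)$. ∎

Call a word $a$ *typical* if its probability is at least $2^{-(1+\delta/2)h_aL}$, where $\delta=\varepsilon/10$.

**Lemma 2.** *Let $a\sim\alpha^L$ be rated by $D$ independent words of law $\beta^L$. For $T\subset[D]$, let $g_T$ be the $\alpha^L$-probability of the set of words that reproduce the ratings in $T$.*

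*(a) Uniformly in $D$,*
$$E\max_T\big(\min(Lh_a,c'|T|)+\log g_T\big)_+\le D+o(L).$$

*(b) Let $t\ge(1+\delta)h_ak$ and $D=O(t)$. Then w.h.p. $a$ is typical, and every typical word that reproduces at least $t$ of the ratings is near $a$.*

*The same statements hold with products and individuals exchanged.*

*Proof.* (a) Words near $a$ contribute at most $g^0=2^\tau C^w2^{-\imath(a)}$ to $g_T$. By (4), the remaining contribution $g_T^1$ has mean at most $2^{-c'|T|}$. We have
$$\max_T2^{\min(Lh_a,c'|T|)}g_T\le2^{Lh_a}g^0+\sum_T2^{c'|T|}g^1_T .$$
For the first term, the positive part of the logarithm has mean at most $\tau+O(w)+O(\sqrt L)=o(L)$. The second term has mean at most $2^D$, and Jensen's inequality applies.

(b) Typicality follows from the law of large numbers. We may round $t$ up to an integer. By (4), the other assertion fails with probability at most
$$2^{(1+\delta/2)h_aL}\binom Dt2^{-c't}\le2^{(1+\delta/2)h_aL-(c'-O(1))t}=o(1).\qquad∎$$

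### 3.2 Reconstruction from a short hint

We first allow the estimator a small amount of outside help.

**Proposition 1.** *Let $K=(1+\varepsilon)K_*$. There is a decoder that reads the database, an independent random seed and a binary string (the hint) of length $o(K)$, and has the following property. W.h.p., some hint makes it output correctly all but $o(N)$ of the $a_n$ and all but $o(M)$ of the $b_m$.*

*Proof.* Let $\Omega_n$ be the set of raters of product $n$. Its mean size is
$$d=pM=(1+\varepsilon)k\,(h_a+h_bM/N)=\Theta(k).$$
Put $R=\lfloor\min(N/L,k)^{1/2}\rfloor$, which tends to infinity. The seed consists of independent sets $P_0,\dots,P_{R-1}\subset[M]$, each distributed like $\Omega_n$.

*Step 1: rounds of exposure.* We reveal a few random individuals, in the spirit of the pinning method [16], and collect those who become exposed.

Fix $n$, and let $\mathcal D_n$ be the database of products $1,\dots,n-1$. Start with $Z_0=\mathcal D_n$ and $\Lambda_0=\emptyset$. For $0\le r<R$, obtain $\Lambda_{r+1}$ from $\Lambda_r$ by adding each $m$ for which $b_m$ is exposed by
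$$\big(Z_r,\ P_r\cap[m-1],\ B_{P_r\cap[m-1]}\big). \tag{5}$$
Then set $Z_{r+1}=(Z_r,P_r,B_{P_r},\Lambda_{r+1},B_{\Lambda_{r+1}})$. Both $Z_r$ and $\Lambda_r$ depend on $n$. The pair $(a_n,\Omega_n)$ is independent of $(B,Z_r)$.

Given the database and the seed, $Z_R$ has a short description. In each round we write down the vectors $B_{P_r}$ and the set $\Lambda_{r+1}$. By Lemma 1, each newly exposed vector then costs $\tau$ bits. Including the index $n$, the length is w.h.p.
$$O(RdL+RM+\tau M+\log N)=o(dN)=o(K). \tag{6}$$

*Step 2: the information in one product.* Let $I_n$ be the information $\imath$ of the ratings of product $n$ given $(\mathcal D_n,\Omega_n)$. The sets $\Lambda_r$ increase, so there is a deterministic $r=r(n)$ with $E|\Lambda_{r+1}\setminus\Lambda_r|\le M/R$. We claim that
$$I_n\ge c'd-\big(c'p|\Lambda_r|-Lh_a\big)_+-\xi_n,\qquad \xi_n\ge0,\quad E\xi_n=o(L), \tag{7}$$
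uniformly in $n$.

Write $y_m=y_{mn}$ and $T=\Omega_n\cap\Lambda_r$. By (3), we may condition on $Z_r$ at an expected loss of at most one bit. The chain rule then splits the information into
$$\imath(y_T\mid Z_r,\Omega_n)+\sum_{m\in\Omega_n\setminus\Lambda_r}\imath\big(y_m\mid Z_r,\Omega_n,y_T,y_{\Omega_n\cap[m-1]}\big). \tag{8}$$

The variable $Z_r$ contains $B_T$, so the first term equals $-\log g_T$. By Lemma 2(a), it is at least $\min(Lh_a,c'|T|)$, up to an expected loss of $d+o(L)=o(L)$. The maximum in that lemma allows $T$ to depend on $B$.

In the term of (8) indexed by $m$, the conditioning variables are functions of $a_n$ and
$$V_m=\big(Z_r,\Omega_n,B_{\Omega_n\cap[m-1]}\big).$$
By (3) and Lemma 1, this term is at least $c'$ up to an expected loss of 3 bits, unless $V_m$ exposes $b_m$.

The part of $\Omega_n$ outside $[m-1]$ is independent of everything else involved in this exposure. Hence $V_m$ exposes $b_m$ exactly when (5) does so with $\Omega_n$ in place of $P_r$, and this event is independent of $\{m\in\Omega_n\}$. Moreover, $(B,Z_r,\Omega_n)$ and $(B,Z_r,P_r)$ have the same law. The expected number of exposed terms is therefore
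$$p\,E|\Lambda_{r+1}\setminus\Lambda_r|\le d/R .$$
These terms cost $c'd/R=o(L)$ bits on average.

Up to an expected loss of $o(L)$, we have thus bounded $I_n$ below by
$$\min(Lh_a,c'|T|)+c'|\Omega_n\setminus T|=c'|\Omega_n|-(c'|T|-Lh_a)_+ .$$
Given $Z_r$, both $|\Omega_n|$ and $|T|$ are binomial with variance at most $d$. Replacing them by their means costs $O(c\sqrt d)=o(L)$. This proves (7).

*Step 3: many individuals become exposed.* The ratings are a function of $X$ and $\Omega$, so w.h.p.
$$\sum_nI_n=\imath(y_\Omega\mid\Omega)\le\imath(X)=(1+o(1))H_0 .$$
By Markov's inequality, also $\sum_n\xi_n=o(H_0)$ w.h.p. Suppose that $p|\Lambda_R|\le(1+2\delta)h_ak$ for every $n$. Summing (7) then gives
$$\sum_nI_n\ge c'K-2\delta h_aLN-o(H_0)\ge(1+\varepsilon-2\delta-o(1))H_0,$$
which is a contradiction. So w.h.p. some $n$ yields a set $\Lambda=\Lambda_R$ with
$$p|\Lambda|>(1+2\delta)h_ak. \tag{9}$$
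By (6), a hint of length $o(K)$ gives $\Lambda$ and $B_\Lambda$.

*Step 4: the products.* For a fixed $\Lambda$ satisfying (9), Chernoff's bound shows that a product has fewer than $(1+\delta)h_ak$ raters in $\Lambda$ with probability at most $e^{-\kappa k}$, for a constant $\kappa>0$. These events are independent across products. The probability that some $\Lambda$ satisfying (9) has more than $N/\sqrt k$ such products is at most $2^{M+N}e^{-\kappa\sqrt kN}=o(1)$.

W.h.p., all but $o(N)$ products also have at most $2d$ raters and satisfy the conclusion of Lemma 2(b) with $t=(1+\delta)h_ak$. For each product with all these properties, the decoder takes the first typical word that reproduces its ratings from $\Lambda$. This word is near $a_n$, so $\tau$ further bits identify $a_n$. Marking these products and correcting them costs $N(1+\tau)=o(K)$ bits.

*Step 5: the individuals.* An individual has on average $d'=pN\ge(1+\varepsilon)h_bk$ ratings. We have $\sum_n\big||\Omega_n|-d\big|=o(K)$ w.h.p., so the $o(N)$ undecoded products carry only $o(K)$ ratings. Hence all but $o(M)$ individuals have $(1+o(1))d'$ ratings, of which only $o(d')$ concern undecoded products.

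Apply Lemma 2(b), with the roles exchanged and $t=d'(1+\delta)/(1+\varepsilon)$. As in Step 4, a further $M(1+\tau)=o(K)$ bits identify all but $o(M)$ of the $b_m$. ∎

### 3.3 Removing the hint

**Lemma 3.** *Suppose that a list of $2^{o(K_*)}$ matrices contains w.h.p. one that differs from $y$ in $o(MN)$ places. Take an independent sample of ratings of expected size $K'\ge\varepsilon K_*/2$. Then the list member with the fewest mismatches on this sample also differs from $y$ in $o(MN)$ places w.h.p.*

*Proof.* Let $\eta\to0$ slowly enough that the good member has $o(\eta MN)$ errors and the list has size $2^{o(\eta K')}$, with $\eta K'\to\infty$. By Markov's inequality, the good member has w.h.p. fewer than $\eta K'/2$ mismatches. A member with more than $\eta MN$ errors has that few with probability at most $e^{-\eta K'/8}$. Take a union bound. ∎

*Proof of Theorem 1.* By randomly discarding and assigning ratings, we obtain from the database two independent samples of expected sizes $(1+\varepsilon/2)K_*$ and $\varepsilon K_*/2$. Run the decoder of Proposition 1 on the first sample with every possible hint. This gives a list of $2^{o(K_*)}$ rating matrices. Lemma 3 and the second sample select the estimate $\hat y$.

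Let $\pi=o(1)$ be the expected fraction of errors in $\hat y$. Estimate $s_{mn}$ by $\Delta\hat y_{mn}$, clipped to within $t\sqrt L$ of $Es_{mn}$. The fourth central moment of $s_{mn}$ is $O(L^2)$, so the mean square error is
$$O\big(\Delta^2+L/t^2+(t^2\pi+\sqrt\pi)L\big).$$
This is $o(L)$ if $t\to\infty$ slowly. ∎

## 4 Insufficient and biased data

**Theorem 2.** *If $K\le(1-\varepsilon)K_*$, every estimator predicts exactly only an expected fraction $o(1)$ of the ratings. Every estimator of an opinion has mean square error at least $(1-o(1))L\sigma_a^2\sigma_b^2$.*

For unbiased components, $L\sigma_a^2\sigma_b^2$ is the error of always answering zero. For biased components, it is the error left after removing the contributions of the component sums of $a_n$ and $b_m$. In both cases the match between individual tastes and product qualities cannot be predicted.

We use the concavity of entropy in the sample size, as is done for other all-or-nothing transitions in [17, 18]. Since data can be discarded, we may take $p=(1-\varepsilon)p_*$.

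*The entropy of the database.* Let $\mathcal H(q)=H(y_\Omega\mid\Omega)$ when the sampling probability is $q$. Then
$$\mathcal H'(q)=\sum_eH\big(y_e\mid\Omega\setminus\{e\},\,y_{\Omega\setminus\{e\}}\big),$$
where $e$ runs over all pairs. This is nonincreasing in $q$, so $\mathcal H$ is concave.

An integer variable with second moment $v$ about some point has entropy at most $\frac12\log(1+v)+O(1)$. Thus $H(y_e)\le c+O(1)$, and $\mathcal H(q)\le(c+O(1))qMN$.

Fix $\varepsilon'\in(0,1)$ and take $q=(1+\varepsilon')p_*$. By Proposition 1, the database and the seed w.h.p. determine $X$ up to $o(H_0)$ bits, namely the hint and the exceptional vectors. The failure event adds $o(H_0)$ to the conditional entropy. Hence $\mathcal H((1+\varepsilon')p_*)=(1-o(1))H_0$. Since $\varepsilon'$ is arbitrary and $\mathcal H(0)=0$, concavity gives
$$\mathcal H(q)=(1+o(1))\,c\,qMN\qquad\text{for }q\le p_*. \tag{10}$$

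*Exact prediction.* By (10) and concavity,
$$\mathcal H'(p)\ge\frac{\mathcal H(p_*)-\mathcal H(p)}{p_*-p}=(1-o(1))cMN .$$
By symmetry, each $y_e$ has entropy $(1-o(1))c$ given the rest of the database.

Suppose that a guess based on the rest is right with probability $\pi$. Given that it is wrong, $y_e$ has second moment $O(4^c/(1-\pi))$ about its unconditional mean. The conditional entropy of $y_e$ is therefore at most $(1-\pi)c+O(1)$, and so $\pi=o(1)$. The rating $y_e$ is itself observed with probability $p=o(1)$. This proves the first claim.

*Mean square error.* Split the $L$ coordinates into a bounded number of blocks of size at most $\varepsilon L/2$. For a block $G$, let $X^G$ be the hidden components in $G$. The other coordinates form a model of dimension $L-|G|$, whose threshold density is at least $(1-\varepsilon/2)p_*>p$. So (10) applies to it, with $c-O(1)$ in place of $c$.

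Given $X^G$, a rating of the full model leaves only two possibilities for the rating of this smaller model. Therefore $H(y_\Omega\mid\Omega,X^G)\ge(1-o(1))cK-K$, and
$$I(X^G;\Omega,y_\Omega)=o(cK)=o(LN). \tag{11}$$

Let $\mathcal O_0$ consist of the database and the component sums of all hidden vectors. Let $\mathcal O$ contain, in addition, $b_1,\dots,b_L$. The added variables have entropy $O(N\log L+L^2)=o(LN)$, so (11) also holds with $\mathcal O$ in place of the database.

The components of $A$ are independent, so summing over the blocks gives $\sum_{n,l}I(a_n^{(l)};\mathcal O)=o(LN)$. Write $\tilde a_n,\tilde b_m$ for the centred vectors and put $u_n=E[\tilde a_n\mid\mathcal O]$. Pinsker's inequality gives
$$\sum_nE|u_n|^2=o(LN). \tag{12}$$

The difference $s_{mn}-\tilde b_m\cdot\tilde a_n$ is a function of $\mathcal O_0$. Hence every estimator has mean square error at least $L\sigma_a^2\sigma_b^2-v$, where
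$$v=E\big(E[\tilde b_m\cdot\tilde a_n\mid\mathcal O_0]\big)^2 .$$
By symmetry, $v$ does not depend on $(m,n)$. For $m\le L$, Jensen's inequality gives $v\le E(\tilde b_m\cdot u_n)^2$. Let $\tilde B$ be the square matrix with columns $\tilde b_1,\dots,\tilde b_L$. Averaging over $m\le L$ and $n\le N$ gives
$$v\le\frac1{LN}\,E\Big[\|\tilde B\|_{\rm op}^2\sum_n|u_n|^2\Big].$$

We have $\|\tilde B\|_{\rm op}^2\le CL$ except with probability $2e^{-L}$; see (13) below. We always have $\|\tilde B\|^2_{\rm op}\le CL^2$ and $|u_n|^2\le CL$. Thus (12) gives $v=o(L)$, and Theorem 2 is proved. ∎

## 5 Exact results for binary tastes

Permuting the coordinates or changing their signs, in the same way for all hidden vectors, leaves the opinions unchanged. In the binary model this is the only ambiguity above the threshold.

**Theorem 3.** *Consider the binary model with $K\ge(1+\varepsilon)\,2L(M+N)/\log L$. Suppose that the opinions are recorded as $\lambda s_{mn}$, with $\lambda>0$. There is an estimator, given neither $L$ nor $\lambda$, that w.h.p. returns $L$ and, up to one signed permutation, all but $o(N)$ of the $a_n$ and all but $o(M)$ of the $b_m$.*

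*If moreover $L/\log L\gg\log(M+N)$, then w.h.p. it returns all the hidden vectors, and hence every opinion, exactly.*

By Theorem 2, the constant 2 cannot be lowered.

### 5.1 Regular sign matrices

For a set $J$ of columns, $A_J$ denotes the corresponding submatrix. We call a sign matrix $A$ with $N$ columns *regular*, with constants $\eta,\zeta,C_1$, if the following hold for every real vector $g$ and every $J$ with $|J|\ge(1-\eta)N$.

- **(R1)** $\frac12N|g|^2\le|A_J^{T}g|^2\le2N|g|^2$.
- **(R2)** $|A_{J^c}^{T}g|^2\le\zeta N|g|^2$.
- **(R3)** Every $z\in\{\pm1\}^J$ is within distance $C_1|z-A_J^Tg|$ of a row of $A_J$ or of $-A_J$.

Property (R3) is a robust form of Odlyzko's theorem on sign vectors in a random span [19]. It is related to the Friedgut–Kalai–Naor theorem [20].

**Lemma 4.** *There is an absolute $C_1$ with the following property. For each $\zeta>0$ there is an $\eta>0$ such that a uniform $L\times N$ sign matrix with $L=o(N)$ is regular w.h.p.*

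*Proof.* We use two standard bounds [21, Theorems 4.4.5 and 4.6.1]. An $L\times j$ matrix with independent, centred, bounded entries satisfies
$$P\big(\|\cdot\|_{\rm op}>C(\sqrt L+\sqrt j+t)\big)\le2e^{-t^2}. \tag{13}$$
Also, $\|AA^T/N-\mathrm{Id}\|_{\rm op}=o(1)$ w.h.p.

A union bound in (13) shows that w.h.p. all sets of at most $\eta N$ columns have squared norm at most $C(\eta\log(e/\eta)+L/N)N$. This gives (R2), and then (R1), for small $\eta$.

Let $\rho(g)$ be the distance from $g$ to the set of signed coordinate vectors. We show that, for an absolute $\kappa>0$,
$$\sum_{n\in J}\big(|g\cdot a_n|-1\big)^2\ge\kappa N\rho(g)^2. \tag{14}$$
The left side is at most $|z-A_J^Tg|^2$. So (14), (R1) and the triangle inequality give (R3) with $C_1=1+\sqrt{2/\kappa}$.

Let $\eta_0$ be a constant for which (R2) holds with $\zeta=1/4$. Put $\rho_0=\sqrt{\eta_0}/2$ and take $\eta\le\eta_0/2$. There are three cases.

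*Case $\rho(g)\le\rho_0$.* Write $g=e+h$, where $e$ is a signed coordinate vector and $|h|=\rho(g)$. At most $2N\rho_0^2=\eta_0N/2$ columns have $|h\cdot a_n|>1$. On the other columns the summand in (14) equals $(h\cdot a_n)^2$. By the choice of $\eta_0$, the sum is at least $(3/4-o(1))N|h|^2$.

*Case $|g|\ge4$.* By (R1), the square root of the sum is at least $\sqrt N(|g|/\sqrt2-1)$. Since $\rho(g)\le|g|+1$, (14) follows.

*Case $|g|\le4$ and $\rho(g)\ge\rho_0$.* Let $x=g\cdot a_1$ and $f(g)=E(|x|-1)^2$. By direct expansion, followed by the Cauchy–Schwarz and Khintchine inequalities,
$$(|g|^2-1)^2+2\Big(|g|^4-\sum_lg_l^4\Big)=E(x^2-1)^2\le C\sqrt{f(g)} .$$
If the left side is small, then $|g|$ and $\max_l|g_l|$ are both close to 1. Hence $f(g)\ge\kappa_0$ in this case, for an absolute $\kappa_0>0$.

The average of $(|g\cdot a_n|-1)^2$ over all $n$ differs from $f(g)$ by $o(1)$ w.h.p., uniformly for $|g|\le4$. For the quadratic part, this is the bound on $AA^T$. For the part $|g\cdot a_n|$, symmetrization and contraction bound the expected supremum by $C\sqrt{L/N}$.

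Finally, by (R2), deleting the columns outside $J$ lowers the sum by at most $\kappa_0N/2$ once $\eta$ is small enough. Since $\rho(g)\le5$, (14) follows. ∎

Put $C_2=32C_1^2+2(1+8C_1)^2$. From now on we fix $\zeta=1/(4C_2)$ and the corresponding $\eta$.

**Lemma 5.** *Let $A,B$ be regular with $L$ rows, and let $A',B'$ be regular with $L'$ rows. Suppose that $W=B^TA-B'^TA'$ has $o(MN)$ nonzero entries. Then $L'=L$. After one signed permutation, $a_n'=a_n$ for all but $o(N)$ products and $b_m'=b_m$ for all but $o(M)$ individuals.*

*Proof.* By symmetry assume $L'\ge L$. Delete the individuals whose row of $W$ has more than $\eta N$ nonzero entries, and the products whose column has more than $\eta M$. This removes $o(M)$ individuals and $o(N)$ products. All matrices below are restricted to the remaining indices, and $\|\cdot\|$ is the Frobenius norm.

We have
$$A'=(B'B'^T)^{-1}B'\,(B^TA-W).$$
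By (R1), the squared distances from the rows of $A'$ to the row space of $A$ sum to at most $2\|W\|^2/M$. Assign to each row of $A'$ the nearest row of $\pm A$, at distance $x_l$. By (R3), $\sum_lx_l^2\le2C_1^2\|W\|^2/M$.

By (R1), any two rows of $A'$ are at distance at least $\sqrt N$, even after changing signs. So among the rows assigned to the same row of $A$, all but the closest have $x_l\ge\sqrt N/2$.

Pad $A$ and $B$ with $L'-L$ zero rows. Keep the closest assignments, and match the other rows of $A'$ arbitrarily to the unused rows of the padded $A$. Their new distances are at most $2\sqrt N\le4x_l$. Apply the resulting signed permutation to $A'$ and $B'$. Then $U=A'-A$ satisfies
$$M\|U\|^2\le32C_1^2\|W\|^2 .$$

Put $V=B'-B$, so that $W=-V^TA'-B^TU$. By (R1),
$$\sqrt{N/2}\,\|V\|\le\|W\|+\sqrt{2M}\,\|U\|\le(1+8C_1)\|W\| .$$
Together these bounds give
$$M\|U\|^2+N\|V\|^2\le C_2\|W\|^2. \tag{15}$$

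On the other hand, $W_{mn}^2\le2(v_m\cdot a_n')^2+2(b_m\cdot u_n)^2$, where $u_n$ and $v_m$ are the columns of $U$ and $V$. Sum this over the nonzero entries of $W$, using (R2) for $A'$ in each row and for $B$ in each column. We get
$$\|W\|^2\le2\zeta\big(N\|V\|^2+M\|U\|^2\big).$$
Since $2\zeta C_2=1/2$, (15) forces $U=V=0$. A row of signs cannot equal a zero row, so $L'=L$. ∎

### 5.2 Proof of Theorem 3

*The scale.* Distinct opinions are pairwise independent and take values in $L+2\mathbb Z$. Two adjacent central values each have probability of order $L^{-1/2}$, and $K\gg\sqrt L$. By Chebyshev's inequality, both are observed w.h.p. The smallest gap between recorded values is then $2\lambda$, and we divide by $\lambda$.

*The estimator.* Split the database into two independent samples, in the proportions $1+\varepsilon/2$ to $\varepsilon/2$. On the first, run the estimator of Theorem 1 for every trial dimension up to $M$. Use the second and Lemma 3 to select one output $\hat y$. W.h.p. it has $o(MN)$ errors.

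Now consider all pairs of regular sign matrices $(A',B')$, of any inner dimension, that reproduce the whole database. By (R1), there are finitely many. Return a pair whose product agrees with $\hat y$ in the most places.

By Lemma 4, the true pair is w.h.p. one of the competitors. So $B'^TA'$ differs from $B^TA$ in $o(MN)$ places, and Lemma 5 gives the first assertion.

*No exceptional vectors.* Here $k=2L/\log L$, and we now assume $k\gg\log N$. The mean numbers of ratings $d=pM$ and $d'=pN$ are at least $(1+\varepsilon)k$. By Chernoff's bound, w.h.p. every product and every individual has $1+o(1)$ times the mean number.

Fix a small constant $\gamma>0$ with $(1-\gamma)(1+\varepsilon/2)>1$. Consider a product or an individual with $D\ge(1+\varepsilon/2)k$ ratings, and give its partners their true vectors. A wrong word reproduces each rating independently with probability at most $1/2$. If it is not near the true word, the probability is at most $2^{-c'}$. With $h_2$ the binary entropy, the probability that some wrong word reproduces at least $(1-\gamma)D$ ratings is at most
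$$2^{\tau+h_2(\gamma)D-(1-\gamma)D}+2^{L+D-(1-\gamma)c'D}=2^{-\Omega(k)} .$$
So w.h.p. this happens for none of the $M+N$ hidden vectors.

After alignment, let $I$ and $J$ be the sets of individuals and products that the estimator gets wrong. Put $x=\max(|I|/M,|J|/N)$, which is $o(1)$. The estimate reproduces the database. Hence each member of $J$ has more than a fraction $\gamma$ of its raters in $I$, and likewise for each member of $I$. It follows that
$$|\Omega\cap(I\times J)|\ge\gamma Kx/2. \tag{16}$$

For fixed sets, the left side of (16) is binomial with mean at most $Kx^2$. If $0<x\le\gamma/(4e)$, then (16) has probability at most
$$(2ex/\gamma)^{\gamma Kx/2}\le2^{-\gamma dj/2},\qquad j=\max(|I|,|J|).$$
There are at most $(N+1)^{2j}$ pairs of sets with a given $j$. Since $d\gg\log N$, the sum over $j\ge1$ is $o(1)$. Thus $I=J=\emptyset$ w.h.p. ∎

## 6 Discussion and conclusions

We have shown that the size of database needed for prediction is the entropy of the hidden vectors divided by the entropy of one rating. For square binary tables, the requirement of about $4L^2$ opinions per product in [1], and the parameter count of about $2L$, are replaced by the sharp value $4L/\log_2L$. Above this value the database yields the dimension and the hidden vectors. The dimension alone can be cheaper: with the normalization $\lambda=1/L$ of [1], it is visible in the spacing of the recorded values.

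The gain does not rely on very precise ratings. By (2), any diverging number $Q=\sqrt L/\Delta$ of rating levels brings the threshold below the parameter count, by a factor of order $\log Q$. Bias enters the threshold only through $h_a$ and $h_b$.

We have not treated random noise in the ratings, or dimensions comparable with $\min(M,N)$. Theorem 3 is proved only for unbiased signs. Above all, we do not know whether an efficient algorithm can work with $o(L)$ opinions per product. This matters for privacy too, since a table that is too sparse for low-rank methods may still determine the tastes of everyone in it.
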